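\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\def\op{\operatorname}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\g{\Gamma}
\def\ka{\kappa}
\def\ep{\epsilon}
\def\dl{\delta^L}
\def\bct{B^{\op{ct}}}
\def\bunb{B^{\op{unb}}}
\def\chr{\op{char}}
\def\inm{\op{in}_\mu}
\def\kp{\op{KP}}
\def\kx{K[x]}
\def\mi{m_\infty}
\def\qq{\mathcal Q}
\def\qh{\widehat q}
\def\kah{\widehat\kappa}
\def\Kh{\widehat K}
\def\vb{\overline v}
\def\sub{\subseteq}
\def\supp{\op{supp}}

\title{Minimal limit key polynomials without vertical boundedness}
\author{Claude}
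\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we describe the minimal limit key polynomials of a valuation of arbitrary rank on $\kx$, with no boundedness condition on the family of key polynomials. For vertically bounded families, Nart and Novacoski proved that they are $p$-polynomials. For all the remaining families, we compute their support from a residual polynomial. For a generic family the answer is an explicit rule on $p$-adic digits, which yields the complete list of generic supports and an exact criterion for the $p$-polynomial shape. This shape may fail for every choice of the family, even over a Henselian discretely valued field.
\end{abstract}

\maketitle

\section*{Introduction}
Consider a valued field $(K,v)$ of arbitrary rank. We write $\g$ for the divisible hull of its value group, and $p$ for the characteristic exponent of its residue field.

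In the theory founded by S. Mac Lane \cite{mcla} and M. Vaqui\'e \cite{Vaq}, a valuation $\nu$ on $\kx$ extending $v$ is approximated by its truncations $\nu_Q$ at key polynomials $Q$. When the set $\Psi_m$ of key polynomials of some degree $m$ has no element of largest value, the approximation is continued by means of a \emph{limit key polynomial} $F$. Each such step has a \emph{defect} $d$, and these numbers account for the defect of finite extensions \cite{Vaq2}. The shape of $F$ detects finer properties, such as dependence in the sense of F.-V. Kuhlmann \cite{Kuhl,N2023}.

This shape is measured as follows. By a \emph{family} we mean a well-ordered cofinal subset $\qq\sub\Psi_m$ on which $\nu$ is strictly increasing. For $Q\in\qq$, write
\[
F=F_{Q,0}+F_{Q,1}Q+\cdots+F_{Q,D}Q^D,\qquad \deg F_{Q,\ell}<m.
\]
Let $\dl$ be the initial segment of $\g$ generated by the values $\nu_Q(F)$. The set $B=B(\qq)$ consists of the indices $\ell$ such that $\nu(F_{Q,\ell}Q^\ell)\in\dl$ for arbitrarily large $Q\in\qq$. The subset $\bct\sub B$ consists of those for which $\nu(F_{Q,\ell})$ is ultimately constant. For large $Q$, the sum of the terms with index in $B$ is a \emph{minimal limit key polynomial} \cite[Proposition 2.12]{NN}.

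The model for the known results is Kaplansky's theorem on pseudo-convergent sequences \cite{Kap}. It was extended to bounded families in rank one by Herrera Govantes, Mahboub, Olalla and Spivakovsky \cite{hos}, de Moraes and Novacoski \cite{MN}, and Novacoski and Spivakovsky \cite{NS2023,N2023}. The most general statement is due to E. Nart and J. Novacoski \cite{NN}. In any rank, if $\qq$ is \emph{vertically bounded} (VB), then
\begin{equation}\label{shape}
B=\{0\}\cup\bct\qquad\mbox{and}\qquad \bct\sub p^{\N_0}=\{1,p,p^2,\dots\}.
\end{equation}
For \emph{vertically unbounded} (VU) families they obtained partial results, mostly under the assumption that $m=1$, or that a certain invariant $s_\infty$ equals one. They left open the description of $B$ in general.

Our purpose is to give this description. In the VU case, a coarsening of $v$ attaches to $\Psi_m$ a valued field $\ka$, a monic irreducible $f\in\ka[y]$, and a monic irreducible factor $\qh$ of $f$ over the completion of $\ka$. We call $n=\deg\qh$ the \emph{residual degree}. We show that $\bct$ is the support of the $\qh$-expansion of $f$, and that the coefficients with index in $B\setminus\bct$ have unbounded values (Theorem \ref{ct}).

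The set $B$ may depend on the family. Thus, we consider the union $B^*$ of all the sets $B(\qq)$, which is $B(\qq)$ for a generic $\qq$. If $\chr\ka=0$, then $B=\{0,\dots,D\}$ for every family. If $\chr\ka=p$, our main result (Theorem \ref{main}) states that $\ell\in B^*$ if and only if $f$ contains a monomial $y^k$ such that
\begin{equation}\label{digits}
n\ell\le k\quad\mbox{and}\quad n\,(\ell\bmod p^t)\le (n-1)p^t+(k\bmod p^t)\ \mbox{ for all }t\ge1.
\end{equation}
For $n=1$, this is Lucas' condition $p\nmid\binom k\ell$. We derive the following consequences.
\begin{itemize}
\item For $p>1$, and with no hypothesis on $\Psi_m$, the set $B^*$ is closed under lowering $p$-adic digits. Every finite set with this property, containing a positive integer, occurs (Corollaries \ref{closed} and \ref{all}).
\item The first assertion of (\ref{shape}) extends to all VU families with $n=1$. If $d>1$ and $n>1$, then it fails for a generic family (Corollary \ref{first}). We also list all cases in which $B^*\sub\{0\}\cup p^{\N_0}$ (Theorem \ref{ppol}).
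\item Over a Henselian field, the set $B^*$ of a VU family depends only on $p$, $d$ and $n$ (Theorem \ref{hensel}). For every prime $p$ there is a Henselian discretely valued example in which $\bct=\{p\}$ and $B=\{0,1,\dots,p\}$ for \emph{all} families (Example \ref{dense}).
\item In rank one, we determine the fields over which (\ref{shape}) holds unconditionally (Theorem \ref{fields}).
\end{itemize}

The residual polynomials that we use go back to Ore and Mac Lane, and we take them in the form developed in \cite{KP}. The link between unbounded sequences of key polynomials and factors over the completion appears already in \cite{mclb}, for discrete valuations. The idea of working with the whole set $\Psi_m$ comes from \cite{MN,N2023}.

Section \ref{secKP} collects the background. In Section \ref{secVU} we reduce the VU case to a question on $f$, and in Section \ref{secGen} we compute expansions with respect to a generic polynomial. Section \ref{secMin} contains the main theorem, and Section \ref{secEx} the constructions.

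\section{Key polynomials}\label{secKP}
We denote by $[a,b]$ an interval of integers. For a ring $A$, let $A[y]_n$ be the set of polynomials of degree less than $n$. If $q\in A[y]$ is monic of degree $n\ge1$, we write the \textbf{$q$-expansion} of $g\in A[y]$ as $g=\sum_\ell g_{q,\ell}\,q^\ell$, with $g_{q,\ell}\in A[y]_n$, and we put
\[
\supp_q(g)=\{\ell\mid g_{q,\ell}\ne0\},\qquad \supp(g)=\supp_y(g).
\]
Expansions commute with homomorphisms of the coefficient ring. In particular, for a fixed $g$, the coefficients of $g_{q,\ell}$ are polynomial functions of those of $q$.

\subsection{Residual polynomials}\label{subsecR}
Let $\mu$ be any valuation on $\kx$, and let $\inm g$ denote the initial form of $g$ in its graded algebra. A monic $\chi\in\kx$ is a \textbf{Mac Lane--Vaqui\'e key polynomial} for $\mu$ if $\inm\chi$ is prime and divides the initial form of no nonzero polynomial of smaller degree. Let $\kp(\mu)$ be the set of these polynomials. For $\chi\in\kp(\mu)$ we have
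\begin{equation}\label{min}
\mu(g)=\min\nolimits_\ell\ \mu(g_{\chi,\ell}\,\chi^\ell),
\end{equation}
and $g\mapsto\mu(g_{\chi,0})$ is a valuation with support $\chi\kx$ \cite[Section 2]{KP}.

\begin{lemma}[{\cite[Theorem 1.15]{Vaq}, see \cite[Lemma 1.1]{NN}}]\label{tangent}
Let $\mu\le\eta$ be valuations on $\kx$ which agree on $K$. If $\chi$ is monic, of minimal degree subject to $\mu(\chi)<\eta(\chi)$, then $\chi\in\kp(\mu)$.
\end{lemma}

Suppose now that $\mu$ has trivial support, that $\kp(\mu)\ne\emptyset$, and that the value group of $\mu$ is torsion over $\mu(K^*)$. Fix $\phi\in\kp(\mu)$ of minimal degree $m_0$. The values of the nonzero elements of $\kx_{m_0}$ form a group. Let $e$ be the order of $\mu(\phi)$ modulo this group, and choose $u\in\kx_{m_0}$ with $\mu(u)=e\mu(\phi)$.

For $j\in\Z$ and $g\in\kx$ with $\mu(g)\ge j\mu(u)$, let $R_j(g)$ be the class of $g/u^j$ in the residue field $k_\mu$ of $\mu$. Put $y=R_1(\phi^e)$, and let $\ka$ be the algebraic closure in $k_\mu$ of the residue field of $\mu_{\mid K}$.

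\begin{theorem}[{\cite[Sections 3, 4 and Proposition 6.3]{KP}}]\label{residual}
The element $y$ is transcendental over $\ka$, and $k_\mu=\ka(y)$. Moreover:
\begin{enumerate}
\item[(i)] For all $j$, the classes $R_j(a)$ with $a\in\kx_{m_0}$ are precisely the elements of $\ka$.
\item[(ii)] If $\chi\in\kp(\mu)$ and $\inm\chi\ne\inm\phi$, then $\deg\chi=em_0r$ and $\mu(\chi)=r\mu(u)$ for some integer $r$, and $R_r(\chi)\in\ka[y]$ is monic and irreducible of degree $r$.
\end{enumerate}
\end{theorem}

By (\ref{min}) and the definition of $e$, we have $R_j(g)=\sum_iR_{j-i}(g_{\phi,ei})\,y^i$. Hence, for all $j\in\Z$ and $r\ge1$,
\begin{equation}\label{onto}
\{R_j(g)\mid g\in\kx_{em_0r},\ \mu(g)\ge j\mu(u)\}=\ka[y]_r.
\end{equation}

\subsection{Limit key polynomials}
Fix a valuation $\nu\colon\kx\to\Lambda\cup\{\infty\}$ extending $v$, where $\Lambda\supseteq\g$ is a divisible ordered group. The \textbf{level} of $g\in\kx$ is
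\[
\ep(g)=\max\nolimits_{s\ge1}\,(\nu(g)-\nu(\partial_sg))/s,
\]
where the $\partial_s$ are the Hasse derivatives. Constants have level $-\infty$, and nonzero elements of the support have level $\infty$. A monic $Q$ is a \textbf{key polynomial} for $\nu$ if all polynomials of smaller degree have smaller level. Then $\nu_Q(g)=\min_\ell\nu(g_{Q,\ell}Q^\ell)$ is a valuation, and $\nu_Q\le\nu$.

We assume that the set $\Psi_m$ of key polynomials of degree $m$ is nonempty, and that the values $\ga_Q=\nu(Q)$, for $Q\in\Psi_m$, have no maximum. We say that $Q$ is \textbf{large} if $Q\in\Psi_m$ and $\ga_Q$ is large enough among these values. Every cofinal subset of $\Psi_m$ contains a family. The following facts are in \cite[Section 2]{NN}. The valuation $\nu_Q$ is residue-transcendental, it takes values in $\g$, and $Q\in\kp(\nu_Q)$. If $\ga_P<\ga_Q$, then
\begin{equation}\label{PQ}
\nu(Q-P)=\ga_P,\qquad \nu_P(g)=\min\nolimits_\ell\{\nu(g_{Q,\ell})+\ell\ga_P\}.
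\end{equation}

\begin{lemma}\label{perturb}
If $Q\in\Psi_m$, $a\in\kx_m$ and $\nu(a)\ge\ga_Q$, then $Q+a\in\Psi_m$.
\end{lemma}

\begin{proof}
Take $s$ with $\nu(\partial_sQ)=\ga_Q-s\ep(Q)$. From $\ep(a)<\ep(Q)$ we get $\nu(\partial_sa)>\nu(\partial_sQ)$. Thus, $\nu(\partial_s(Q+a))=\nu(\partial_sQ)$, and $\ep(Q+a)\ge\ep(Q)$.
\end{proof}

A polynomial $g$ is \textbf{stable} if $\nu_Q(g)=\nu(g)$ for all large $Q$. A \textbf{limit key polynomial} is a monic unstable polynomial of minimal degree $\mi$. We assume that there is one, and we call it $F$. By Lemma \ref{perturb}, a monic unstable polynomial of degree $m$ would be an element of $\Psi_m$ of largest value. Hence, $\mi>m$.

Put $D=\lfloor\mi/m\rfloor$ and $\be_{Q,\ell}=\nu(F_{Q,\ell})$. By \cite[Corollary 2.6]{NN}, there are an integer $d\ge1$, the \textbf{defect}, and $\be_d\in\g$ such that, for all large $Q$ in a family,
\begin{equation}\label{defect}
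\be_{Q,d}=\be_d,\qquad \nu_Q(F)=\be_d+d\ga_Q.
\end{equation}
The sets $\dl$, $B$, $\bct$ and $B^*$ were defined in the Introduction.

\subsection{Vertical boundedness}
By \cite[Lemma 3.1 and Proposition 3.2]{NN}, the next definition is equivalent to the original one.

\begin{definition}
The set $\Psi_m$ and its families are \textbf{vertically unbounded} if there is a convex subgroup $H\ne0$ of $\g$ such that the values $\ga_Q$ of the large $Q$ form a cofinal subset of a single coset of $H$. Otherwise, they are \textbf{vertically bounded}.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.10 and Corollary 4.11]{NN}}]\label{VB}
Every VB family satisfies {\rm(\ref{shape})}.
\end{theorem}

\section{Vertically unbounded families}\label{secVU}
In this section, $\Psi_m$ is VU, with convex subgroup $H$.

\subsection{Reduction modulo $H$}
By (\ref{PQ}), the valuation
\[
\mu\colon\kx\longrightarrow(\g/H)\cup\{\infty\},\qquad \mu(g)=\nu_Q(g)+H,
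\]
is the same for all large $Q$. Its restriction to $K$ is a coarsening $w$ of $v$. By (\ref{defect}), the values $\nu_Q(F)$ are cofinal in the coset $\mu(F)$, so that $\dl$ is the initial segment generated by this coset.

\begin{lemma}\label{coarse}
The polynomial $F$ and all large $Q$ belong to $\kp(\mu)$. A monic $G$ of degree $\mi$ is a limit key polynomial if and only if $\mu(G-F)>\mu(F)$.
\end{lemma}

\begin{proof}
The map $\mu'(g)=\mu(g_{Q,0})$ is a valuation, being a coarsening of $g\mapsto\nu_Q(g_{Q,0})$. It satisfies $\mu\le\mu'$, it agrees with $\mu$ on $\kx_m$, and $\mu'(Q)=\infty$. By Lemma \ref{tangent}, $Q\in\kp(\mu)$.

Let $\eta$ be the reduction of $\nu$ modulo the convex hull of $H$ in $\Lambda$. Then $\mu\le\eta$, and the two valuations agree on stable polynomials. Since $\nu(F)>\nu_Q(F)$ for all $Q$, the value $\nu(F)$ lies above the whole coset $\mu(F)$. Hence, $\mu(F)<\eta(F)$, and $F\in\kp(\mu)$ by Lemma \ref{tangent}.

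If $G$ is another limit key polynomial, then $\mu(G)<\eta(G)$ as well, and
\[
\mu(G-F)=\eta(G-F)>\min\{\mu(G),\mu(F)\},
\]
because $G-F$ is stable. This implies $\mu(G-F)>\mu(F)$. Conversely, the latter inequality gives $\eta(G)>\mu(F)=\mu(G)$, so that $G$ is unstable.
\end{proof}

Let us apply Section \ref{subsecR} to $\mu$. If $P,Q$ are large and $\ga_P<\ga_Q$, then $\mu(Q-P)=\mu(P)$, so that $\inm P\ne\inm Q$. Hence, $\inm Q\ne\inm\phi$ for all large $Q$. Also, $\inm F\ne\inm\phi$ because $\deg\phi<\deg F$. By Theorem \ref{residual}, there are integers $n<N$ such that
\[
m=em_0n,\qquad \mi=em_0N,\qquad \mu(Q)=n\mu(u),\qquad \mu(F)=N\mu(u),
\]
and the polynomials
\[
q_Q=R_n(Q),\qquad f=R_N(F)
\]
are monic and irreducible in $\ka[y]$, of degrees $n$ and $N$. Note that $D=\lfloor N/n\rfloor$.

\begin{definition}
The divisor $n$ of $m$ is the \textbf{residual degree} of $\Psi_m$.
\end{definition}

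The field $\ka$ has characteristic zero if $v(p)\in H$, and characteristic $p$ otherwise. If $H=\g$, then $\mu$ is trivial and we take $\phi=x$, $u=1$. In this case, $\ka=K$, $n=m$, $q_Q=Q$ and $f=F$.

\begin{proposition}\label{reduce}
For all large $Q$ and all $\ell\in[0,D]$, we have $R_{N-n\ell}(F_{Q,\ell})=f_{q_Q,\ell}$, and
\[
\nu(F_{Q,\ell}Q^\ell)\in\dl\ \Longleftrightarrow\ \ell\in\supp_{q_Q}(f).
\]
For $S\sub[0,D]$, the sum $\sum_{\ell\in S}F_{Q,\ell}Q^\ell$ is a limit key polynomial if and only if $S\supseteq\supp_{q_Q}(f)$.
\end{proposition}

\begin{proof}
By (\ref{min}), $\mu(F_{Q,\ell})\ge(N-n\ell)\mu(u)$. Dividing the $Q$-expansion of $F$ by $u^N$ and taking residue classes, we get
\[
f=\sum\nolimits_\ell R_{N-n\ell}(F_{Q,\ell})\,q_Q^\ell.
\]
By (\ref{onto}), this is the $q_Q$-expansion of $f$. Its $\ell$-th coefficient is nonzero precisely when $\mu(F_{Q,\ell}Q^\ell)=\mu(F)$, that is, when $\nu(F_{Q,\ell}Q^\ell)\in\dl$. The last statement follows from Lemma \ref{coarse} and (\ref{min}), since $D$ belongs to $\supp_{q_Q}(f)$.
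\end{proof}

Thus, $B$ is the set of indices which lie in $\supp_{q_Q}(f)$ for arbitrarily large $Q\in\qq$.

\subsection{The limit of the residual polynomials}
For large $Q$, the valuation $\nu_Q$ refines $\mu$. Hence, it induces an $H$-valued valuation $\rho_Q$ on $k_\mu=\ka(y)$, and
\begin{equation}\label{rho}
\rho_Q(R_j(g))=\nu_Q(g)-j\nu(u),\quad\mbox{ if }R_j(g)\ne0.
\end{equation}
By (\ref{onto}), the restriction $\rho$ of $\rho_Q$ to $\ka[y]_n$ does not depend on $Q$. Let $\vb$ be its restriction to $\ka$. The value group of $\vb$ contains $vK\cap H$, so it is cofinal in $H$. For $h\in\ka[y]$, let $\vb(h)$ be the least value of its coefficients.

\begin{lemma}\label{norms}
There is $\al\in H$ such that $\vb(h)-\al\le\rho(h)\le\vb(h)+\al$ for all $h\in\ka[y]_n$.
\end{lemma}

\begin{proof}
Fix a large $Q$. The residue field of $\rho_Q$ is that of $\nu_Q$, which is transcendental over $Kv$. The residue field of $\vb$ is algebraic over $Kv$, because $\ka$ is algebraic over $Kw$. Thus, $\rho_Q$ is a residue-transcendental extension of $\vb$. By \cite{APZ}, it is the restriction of a valuation on $\overline\ka[y]$ of the form
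\[
\sum\nolimits_ib_i(y-a)^i\longmapsto\min\nolimits_i\{\vb(b_i)+i\lambda\},
\]
for some extension of $\vb$ to $\overline\ka$, some $a\in\overline\ka$ and some $\lambda\in H$. The bases $(y^i)_{i<n}$ and $((y-a)^i)_{i<n}$ differ by a fixed invertible matrix, whence the bounds.
\end{proof}

Let $\kah$ be the completion of $(\ka,\vb)$. Convergence of polynomials of bounded degree is understood coefficientwise.

\begin{proposition}\label{limit}
As $\ga_Q$ grows, the polynomials $q_Q$ converge to a monic irreducible $\qh\in\kah[y]$ of degree $n$.

If $X\sub\ka[y]$ is a set of monic polynomials of degree $n$ having $\qh$ in its closure, then there is a family $\qq$ such that $q_Q\in X$ for all $Q\in\qq$.
\end{proposition}

\begin{proof}
For large $P,Q$, equation (\ref{rho}) gives
\[
\rho(q_Q-q_P)\ge\min\{\ga_P,\ga_Q\}-n\nu(u),
\]
with equality if $\ga_P\ne\ga_Q$. The values $\rho_Q(q_Q)=\ga_Q-n\nu(u)$ are cofinal in $H$. By Lemma \ref{norms}, the $q_Q$ form a Cauchy net. Let $\qh$ be its limit.

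Suppose that $\qh$ is a product of two monic polynomials of degree less than $n$. Approximate them by monic $g,h\in\ka[y]_n$. Then $\rho_Q(gh)=\rho(g)+\rho(h)\le2\al$. On the other hand,
\[
\rho_Q(gh)\ge\min\{\rho_Q(q_Q),\,\rho(gh-q_Q)\},
\]
and this exceeds $2\al$ if $Q$ is large and the approximations are close enough. Hence, $\qh$ is irreducible.

Finally, fix a large $P$. We have $\rho(q_Q-q_P)=\ga_P-n\nu(u)$ whenever $\ga_Q>\ga_P$. By Lemma \ref{norms}, $\rho(q-q_P)$ has the same value for all $q\in X$ close enough to $\qh$. By (\ref{onto}) and (\ref{rho}), $q-q_P=R_n(a)$ for some $a\in\kx_m$ with $\nu(a)=\ga_P$. By Lemma \ref{perturb}, $Q=P+a$ belongs to $\Psi_m$. It satisfies $\ga_Q\ge\ga_P$ and $q_Q=q$. Thus, the $Q$ with $q_Q\in X$ are cofinal in $\Psi_m$.
\end{proof}

\subsection{Values of the coefficients}
The initial segment $\mathcal B_\ell=\dl-\ell\ga_Q$ is the same for all large $Q$. It is generated by the coset $(N-n\ell)\nu(u)+H$. Following \cite[Definition 5.1]{NN}, let $\bunb$ be the set of all $\ell\in B$ such that $\be_{Q,\ell}$ ultimately exceeds any given element of $\mathcal B_\ell$.

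\begin{theorem}\label{ct}
For every VU family, we have
\[
\bct=\supp_{\qh}(f)\qquad\mbox{and}\qquad B=\bct\sqcup\bunb.
\]
The defect $d$ is the multiplicity of $\qh$ as a factor of $f$. It is a power of the characteristic exponent of $\ka$, and $f\in\ka[y^d]$.
\end{theorem}

\begin{proof}
Fix $\ell$ and put $h_Q=f_{q_Q,\ell}$. By Proposition \ref{reduce} and (\ref{rho}),
\[
\be_{Q,\ell}=(N-n\ell)\nu(u)+\rho(h_Q)\ \mbox{ if }h_Q\ne0,\qquad \be_{Q,\ell}>\mathcal B_\ell\ \mbox{ if }h_Q=0.
\]
Since $h_Q$ is a polynomial function of $q_Q$, it converges to $f_{\qh,\ell}$.

If $f_{\qh,\ell}\ne0$, then Lemma \ref{norms} shows that $\rho(h_Q)$ is ultimately bounded above in $H$, while $\rho(h_Q-h_P)$ tends to infinity. Hence, $\rho(h_Q)$ is ultimately constant, and $\ell\in\bct$. If $f_{\qh,\ell}=0$, then $\rho(h_Q)$ tends to infinity, so that $\ell\in\bunb$ or $\ell\notin B$. Since $\mathcal B_\ell$ has no maximum, $\bct$ and $\bunb$ are disjoint. This proves both equalities.

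By (\ref{defect}), $d\in\bct$. Let $\ell\in\bct$ have constant value $\be_\ell$. Then $(d-\ell)\ga_Q\le\be_\ell-\be_d$ for all large $Q$ in the family, and both sides lie in one coset of $H$. This forces $\ell\ge d$. Therefore, $d=\min\supp_{\qh}(f)$, which is the multiplicity of $\qh$ in $f$.

Since $f$ is irreducible, its roots have a common multiplicity $M$. This is a power of the characteristic exponent of $\ka$, and $f\in\ka[y^M]$. Since $\qh$ is irreducible, $d$ divides $M$.
\end{proof}

In particular, $\bct$ does not depend on the family. The decomposition of $B$ was obtained in \cite[Theorem 5.12]{NN} when $s_\infty=1$, that is, when the level of the large $Q$ is attained at the first derivative. The equality $d=\min\bct$ is \cite[Theorem 5.8]{NN}.

\begin{proposition}\label{down}
For every VU family, if $\ell\in B$ and $\ell\ne0$ in $\ka$, then $\ell-1\in B$. In particular, $B=[0,D]$ if $\chr\ka=0$.
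\end{proposition}

\begin{proof}
Identify monic polynomials of degree $n$ with points of $\ka^n$. For large $P\in\qq$, let $I_P\sub\ka[c_1,\dots,c_n]$ be the ideal of the set $\{q_Q\mid Q\in\qq,\ \ga_Q\ge\ga_P\}$. These ideals increase with $P$, so they are ultimately equal to an ideal $I$.

Take $Q\in\qq$ with $I_Q=I$, and let $\mathfrak m\supseteq I$ be the ideal of the point $q=q_Q$. We claim that $\mathfrak m\ne\mathfrak m^2+I$. Otherwise, by Nakayama's lemma, $s\mathfrak m\sub I$ for some $s\notin\mathfrak m$. All later members $Q'$ of $\qq$ have $q_{Q'}\ne q$, so $s$ vanishes at all these points. This gives $s\in I\sub\mathfrak m$, a contradiction.

By the claim, there is a nonzero tangent vector at $q$. That is, for some nonzero $h\in\ka[y]_n$, the polynomial $q'=q+\varepsilon h$ is a zero of $I$ over $\ka[\varepsilon]$, where $\varepsilon^2=0$. Write $f=\sum_ja_jq^j$ for the $q$-expansion of $f$. From $q^j=(q')^j-\varepsilon jhq^{j-1}$ we obtain
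\[
f_{q',\ell-1}=a_{\ell-1}-\varepsilon\left(\ell\,(a_\ell h)_{q,0}+(\ell-1)(a_{\ell-1}h)_{q,1}\right).
\]
Suppose that $\ell-1\notin B$. Then, the coefficients of the $(\ell-1)$-th term of the expansion of $f$, seen as functions on $\ka^n$, belong to $I$. Hence, $a_{\ell-1}=0$ and $f_{q',\ell-1}=0$, so that $q$ divides $\ell a_\ell h$. Since $q$ is irreducible, $a_\ell=0$. This holds for all large $Q\in\qq$, whence $\ell\notin B$.

The last statement follows because $D\in B$.
\end{proof}

For $s_\infty=1$, the last statement is \cite[Theorem 5.14]{NN}.

\section{Generic expansions}\label{secGen}
In this section, $p$ is a prime number. We write $[k]_t$ for the least nonnegative residue of $k$ modulo $p^t$.

\begin{definition}
For $n\ge1$ and $k\ge0$, let $\Delta_n(k)$ be the set of all $\ell\in\N_0$ satisfying (\ref{digits}); that is,
\[
n\ell\le k\quad\mbox{ and }\quad n[\ell]_t\le(n-1)p^t+[k]_t\ \mbox{ for all }t\ge1.
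\]
For $T\sub\N_0$, put $\Delta_n(T)=\bigcup_{k\in T}\Delta_n(k)$.
\end{definition}

Write $j\preceq\ell$ if each $p$-adic digit of $j$ is at most the corresponding digit of $\ell$. This means that $[j]_t\le[\ell]_t$ for all $t$ or, by Lucas' theorem, that $p\nmid\binom\ell j$. We say that $S\sub\N_0$ is \textbf{$p$-closed} if $\ell\in S$ and $j\preceq\ell$ imply $j\in S$. Clearly, all sets $\Delta_n(T)$ are $p$-closed, and $\Delta_1(k)=\{\ell\mid\ell\preceq k\}$.

\begin{lemma}\label{small}
Let $d$ be a power of $p$, and let $k,k'$ be multiples of $d$ with $k<dn\le k'$. Then, $\Delta_n(k)\sub\Delta_n(k')$.
\end{lemma}

\begin{proof}
Take $\ell\in\Delta_n(k)$. For $p^t\le d$, we have $[k]_t=[k']_t$. For $p^t>d$, we have $n[\ell]_t\le k\le(n-1)d\le(n-1)p^t$.
\end{proof}

\begin{proposition}\label{generic}
Let $\ka$ be a field of characteristic $p$, and let $q=y^n+c_1y^{n-1}+\cdots+c_n$, where the $c_i$ are indeterminates. Then,
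\[
\supp_q(g)=\Delta_n(\supp(g))\quad\mbox{ for all }g\in\ka[y].
\]
\end{proposition}

\begin{proof}
Give weight $1$ to $y$ and weight $i$ to $c_i$. Then $(y^k)_{q,\ell}$ is homogeneous of weight $k-n\ell$, so that different monomials of $g$ cannot cancel each other. Thus, we may assume that $g=y^k$.

Suppose that $\ell\in\supp_q(y^k)$. Clearly, $n\ell\le k$. Fix $t\ge1$. As a polynomial in $y^{p^t}$, the power $q^{p^t}$ is monic of degree $n$. Expanding $y^{k-[k]_t}$ with respect to it, we get
\[
y^k=\sum\nolimits_jb_j\,q^{jp^t},\qquad \deg b_j\le(n-1)p^t+[k]_t<np^t.
\]
The $q$-expansion of $y^k$ is obtained by juxtaposing those of the $b_j$. Hence, $n[\ell]_t\le\deg b_j$ for some $j$, and $\ell\in\Delta_n(k)$.

Conversely, take $\ell\in\Delta_n(k)$. Fix $s$ with $p^s>k$, and let $\ell=\sum_{t<s}\ell_tp^t$ be the $p$-adic expansion of $\ell$. We claim that we may write
\begin{equation}\label{greedy}
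k-n\ell=i+\sum\nolimits_{t<s}j_tp^t,\qquad 0\le i<n,\quad 0\le j_t\le n(p-1-\ell_t).
\end{equation}
Put $M_t=n(p^t-[\ell]_t)$, so that $M_0=n$ and $M_{t+1}=M_t+n(p-1-\ell_t)p^t$. The integer $(n-1)p^t+[k]_t-n[\ell]_t$ is nonnegative, less than $M_t$, and congruent to $k-n\ell$ modulo $p^t$. Hence, $[k-n\ell]_t<M_t$ for all $t\ge0$. Start with $a_s=k-n\ell<M_s$ and define, for decreasing $t$,
\[
j_t=\min\{\lfloor a_{t+1}/p^t\rfloor,\ n(p-1-\ell_t)\},\qquad a_t=a_{t+1}-j_tp^t.
\]
Then $a_t\ge0$ and $a_t\equiv k-n\ell\pmod{p^t}$. Moreover, $a_t<M_t$. Indeed, if the minimum is the first entry, then $a_t=[k-n\ell]_t$; otherwise, the inequality follows from $a_{t+1}<M_{t+1}$. This proves (\ref{greedy}), with $i=a_0$.

Now, put $z=1/y$ and $C=1+c_1z+\cdots+c_nz^n$. Since $C^{p^s}\equiv1\pmod{z^{p^s}}$,
\[
C^{-\ell-1}\equiv\prod\nolimits_{t<s}\left(C^{\,p-1-\ell_t}\right)^{p^t}\pmod{z^{p^s}}.
\]
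The multinomial coefficients of $C^{\,p-1-\ell_t}$ are prime to $p$. Hence, this power contains $z^{j_t}$, and all its monomials have exponents less than $p$ in the $c_i$. By the uniqueness of $p$-adic expansions, there is no cancellation in the product. Thus, $z^j$ occurs in $C^{-\ell-1}$ for $j=k-n\ell-i<p^s$. Equivalently, $y^{i-n}$ occurs in the Laurent series
\[
y^k/q^{\ell+1}=y^{k-n\ell-n}\,C^{-\ell-1}.
\]
If $(y^k)_{q,\ell}$ were zero, this series would be the sum of a polynomial and a rational function of degree less than $-n$. This is impossible, because $-n\le i-n\le-1$.
\end{proof}

In particular, $\lfloor k/n\rfloor$ is the largest element of $\Delta_n(k)$.

\section{Minimal limit key polynomials}\label{secMin}
\subsection{The set $B^*$}
We keep the notation of Section \ref{secVU} whenever $\Psi_m$ is VU.

\begin{theorem}\label{main}
Suppose that $\Psi_m$ is VU. Then,
\[
B^*=\begin{cases}[0,D],&\mbox{ if }\chr\ka=0,\\ \Delta_n(\supp(f)),&\mbox{ if }\chr\ka=p.\end{cases}
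\]
For all large $Q$, the sum $\sum_{\ell\in B^*}F_{Q,\ell}Q^\ell$ is a limit key polynomial. There is a family $\qq$ such that $B(\qq)=B^*$ and, for all $Q\in\qq$, no term can be removed from this sum.

If $n=1$, then every family satisfies $B=\{0\}\cup\bct=B^*$.
\end{theorem}

\begin{proof}
Let $\Delta$ be the support of $f$ with respect to the monic polynomial of degree $n$ with indeterminate coefficients. By specialization, $\supp_q(f)\sub\Delta$ for all monic $q\in\ka[y]$ of degree $n$. Hence, $B\sub\Delta$ for every family, by Proposition \ref{reduce}. By Propositions \ref{down} and \ref{generic}, $\Delta$ is the set displayed in the statement.

The set $X$ of all $q$ with $\supp_q(f)=\Delta$ contains the complement in $\ka^n$ of the zeros of a nonzero polynomial. Since $\vb$ is nontrivial, every nonempty open subset of $\kah$ contains infinitely many elements of $\ka$. Therefore, $X$ is dense in $\kah^{\,n}$. By Proposition \ref{limit}, there is a family with $q_Q\in X$ for all $Q\in\qq$. Thus, $B(\qq)=B^*=\Delta$. The assertions on the sum follow from Proposition \ref{reduce}.

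Suppose that $n=1$ and write $\qh=y-\vartheta$. Since $f_{y-b,\ell}=(\partial_\ell f)(b)$, we have $\ell\in\Delta$ if and only if $\partial_\ell f\ne0$. If moreover $\ell>0$, then $(\partial_\ell f)(\vartheta)\ne0$, because $f$ is the minimal polynomial of $\vartheta$. Hence, $\ell\in\bct$ by Theorem \ref{ct}. Finally, $0\in B$ because $q_Q$ never divides $f$.
\end{proof}

Together with Theorem \ref{VB}, this gives a statement with no boundedness hypothesis.

\begin{corollary}\label{closed}
If $p>1$, then $B^*$ is $p$-closed. If $p=1$, then $B=[0,D]$ for every family.
\end{corollary}

\begin{proof}
In the VU case, apply Theorem \ref{main} and Proposition \ref{down}. In the VB case, we have $\{0\}\sub B\sub\{0\}\cup p^{\N_0}$. A union of such sets is $p$-closed if $p>1$. If $p=1$, then $B=\{0,1\}$ and $D=1$, because a limit key polynomial needs its leading term.
\end{proof}

\begin{corollary}\label{first}
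Suppose that $d>1$. Then, $B=\{0\}\cup\bct$ holds for every family if and only if $\Psi_m$ is VB, or it is VU with $n=1$. In the latter case, $d$ divides all the elements of $B$.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorems \ref{VB} and \ref{main}. Suppose that $\Psi_m$ is VU. By Theorem \ref{ct}, $\chr\ka=p$, $1\notin\bct$ and $\supp(f)\sub d\N_0$. If $n>1$, then $1\in\Delta_n(N)\sub B^*$. If $n=1$, then $\Delta_1(\supp(f))\sub d\N_0$.
\end{proof}

For $m=1$, the assertions on the case $n=1$ are \cite[Corollary 5.21 and Theorem 5.26]{NN}.

\subsection{The $p$-polynomial shape}

\begin{theorem}\label{ppol}
Suppose that $\Psi_m$ is VU, and let $T=\supp(f)$. Then, $B^*\sub\{0\}\cup p^{\N_0}$ if and only if either $D=1$, or $D=p=2$, or $\chr\ka=p$ and one of the following holds.
\begin{enumerate}
\item[(a)] $n=1$ and $T\sub\{0\}\cup p^{\N_0}$.
\item[(b)] $p=n=2$ and $\lfloor k/2\rfloor\in\{0\}\cup2^{\N_0}$ for all $k\in T$.
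\item[(c)] $(p,n,N)=(3,2,6)$ and $4,5\notin T$.
\item[(d)] $(p,n,N)=(2,3,12)$ and $9,10,11\notin T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\ell_0$ be the least positive integer outside $p^{\N_0}$. Thus, $\ell_0=3$ if $p=2$, and $\ell_0=2$ otherwise. If $D<\ell_0$, then the inclusion is trivial. Suppose that $D\ge\ell_0$. If $\chr\ka=0$, then $\ell_0\in B^*$. So, let $\chr\ka=p$.

Conditions (a) and (b) are necessary in their respective cases, because $\lfloor k/n\rfloor\in\Delta_n(k)$. Condition (a) is sufficient, since $\Delta_1(p^r)=\{0,p^r\}$. Assume (b), and take $k\in T$ with $\lfloor k/2\rfloor=2^r$. If $2^{t-1}<\ell<2^t\le2^r$, then $2[\ell]_t>2^t+1\ge2^t+[k]_t$, so that $\ell\notin\Delta_2(k)$. Hence, (b) is sufficient too.

Let $(p,n)=(3,2)$. By (\ref{digits}), $4\in\Delta_2(k)$ for all $k\ge8$, while $2\in\Delta_2(k)$ if and only if $k\ge4$ and $3\nmid k$. Thus, the inclusion holds if and only if $N\le7$ and $4,5,7\notin T$. Since $N\ge4$, this is (c).

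Let $(p,n)=(2,3)$. Now, $5\in\Delta_3(k)$ for all $k\ge15$, while $3\in\Delta_3(k)$ if and only if $k\ge9$ and $4\nmid k$. Thus, the inclusion holds if and only if $N\le14$ and $9,10,11,13,14\notin T$. Since $N\ge9$, this is (d).

For all other pairs $(p,n)$ with $n>1$, we have $n[\ell_0]_t\le(n-1)p^t$ for all $t\ge1$. Hence, $\ell_0\in\Delta_n(N)$.
\end{proof}

\subsection{The Henselian case}
If $(K,v)$ is Henselian, then $\mi=dm$ \cite[Theorem 2.10]{NN}. In the VU case, this gives $N=dn$ and $d>1$. By Theorem \ref{ct}, $\chr\ka=p$ and $f=\qh^{\,d}$. Note that $\qh\notin\ka[y]$, because $f$ is irreducible.

\begin{theorem}\label{hensel}
Suppose that $(K,v)$ is Henselian and $\Psi_m$ is VU. Then, $\bct=\{d\}$ and
\[
B^*=\left\{\ell\in[0,d]\ \middle|\ n[\ell]_t\le(n-1)p^t\ \mbox{ whenever }p^t\le d\right\}.
\]
In particular, $B^*=\{0,d\}$ if $n=1$, and $B^*=[0,d]$ if $n\ge d$.

Let $r$ be the largest integer such that the coefficient of $y^r$ in $\qh$ is not in $\ka$. Then,
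\[
\max(B\setminus\{d\})\ge\lfloor dr/n\rfloor
\]
for every family, and equality holds for some family. Hence, some family satisfies {\rm(\ref{shape})} if and only if $dr<n$, and all families do if and only if $n=1$.
\end{theorem}

\begin{proof}
By Theorem \ref{ct}, $\bct=\{d\}$. By Theorem \ref{main} and Lemma \ref{small}, $B^*=\Delta_n(dn)$. This set contains $d$. For $\ell<d$, the inequality in (\ref{digits}) for $p^t=d$ reads $n\ell\le(n-1)d$, and it implies those for $p^t>d$. This proves the formula.

For a monic $q\in\ka[y]$ of degree $n$, we have $f=q^d+(\qh-q)^d$. Hence,
\[
\max\left(\supp_q(f)\setminus\{d\}\right)=\lfloor d\deg(\qh-q)/n\rfloor\ge\lfloor dr/n\rfloor.
\]
The polynomials $q$ with $\deg(\qh-q)=r$ have $\qh$ in their closure. We conclude by Propositions \ref{reduce} and \ref{limit}, and Corollary \ref{first}.
\end{proof}

\section{Existence of families with a given support}\label{secEx}
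In this section, $v$ has rank one and $\Kh$ is the completion of $K$. Thus, $H=\g$ for all VU families.

\begin{lemma}\label{source}
Let $\qh\in\Kh[x]\setminus\kx$ be monic and irreducible of degree $n$. Suppose that a root $\theta$ of $\qh$ is algebraic over $K$, with minimal polynomial $F$, and let $\nu(g)=v(g(\theta))$. Then, $\Psi_n$ is VU, it has limit key polynomial $F$, and the limit in Proposition \ref{limit} is $\qh$.
\end{lemma}

\begin{proof}
All norms on the finite-dimensional space $\Kh[x]_n$ are equivalent. Hence, for $a\in\Kh[x]_n$, the value $v(a(\theta))$ differs by a bounded amount from the least value of the coefficients of $a$. In particular, the levels of the elements of $\kx_n$ are bounded above.

For a monic $Q\in\kx$ of degree $n$, the value $\nu(Q)=v((Q-\qh)(\theta))$ is finite, and it tends to infinity if and only if $Q$ tends to $\qh$. Since $\ep(Q)\ge\nu(Q)/n$, all $Q$ close to $\qh$ are key polynomials. Thus, $\Psi_n$ is VU.

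Take a nonzero $g\in\kx$. As $Q$ tends to $\qh$, the coefficients $g_{Q,\ell}$ converge, so that $\nu(g_{Q,\ell}Q^\ell)$ tends to infinity for $\ell>0$. Hence, $g$ is stable if $g(\theta)\ne0$. If $g(\theta)=0$, then $\nu_Q(g)<\infty=\nu(g)$ for all $Q$.
\end{proof}

\subsection{Classification of the sets $B^*$}

\begin{theorem}\label{realize}
Let $p$ be a prime, $d$ a power of $p$ and $n\ge1$. The sets $B^*$ of the VU families with $\chr\ka=p$, defect $d$ and residual degree $n$, over fields of any rank, are exactly the sets $\Delta_n(T)$, where $T\sub d\N_0$ is finite and
\[
\max T\ge dn,\qquad \max T>n,\qquad T\not\sub pd\N_0\ \mbox{ if }n=1.
\]
All of them occur over discretely valued fields.
\end{theorem}

\begin{proof}
By Theorems \ref{ct} and \ref{main}, $B^*=\Delta_n(T)$ for $T=\supp(f)$, and $T$ has the stated properties. Indeed, $\qh^{\,d}$ divides $f$, we have $N>n$, and for $n=1$ the roots of $f$ have multiplicity exactly $d$.

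Conversely, let $T$ be given. Choose an Eisenstein polynomial
\[
\qh=x^n+c_1x^{n-1}+\cdots+c_n\in\F_p[[\pi]][x]
\]
such that $c_1,\dots,c_n$ are algebraically independent over $\F_p(\pi)$. Let $g$ be the sum of the monomials $x^k$ with $k\in T$, $k\ge dn$. Both $g$ and $\qh^{\,d}$ are polynomials in $x^d$. Hence, the remainder of $g$ modulo $\qh^{\,d}$ has the form $\sum_{i<n}r_ix^{di}$. Put
\[
K=\F_p(\pi,r_0,\dots,r_{n-1}),\qquad F=g-\sum\nolimits_{i<n}r_ix^{di}\in\kx,
\]
and equip $K$ with the $\pi$-adic valuation, so that $\Kh=\F_p((\pi))$.

Since $\qh$ divides $F$, the $c_i$ are algebraic over $K$. Therefore, the $r_i$ are algebraically independent over $\F_p(\pi)$. As $F$ is monic in $x$, and $F+r_0$ does not involve $r_0$, it is irreducible over $K$. Since $\deg F>n$, we have $\qh\notin\kx$, and Lemma \ref{source} applies.

We have $F\in K[x^d]\setminus K[x^{pd}]$. This follows from $r_1\ne0$ if $n>1$, and from our hypothesis on $T$ if $n=1$. Thus, the roots of $F$ have multiplicity $d$. Since $\qh^{\,d}$ divides $F$, the defect is $d$ by Theorem \ref{ct}. Finally, $\supp(F)$ and $T$ differ only by multiples of $d$ smaller than $dn$. By Theorem \ref{main} and Lemma \ref{small}, $B^*=\Delta_n(T)$.
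\end{proof}

\begin{corollary}\label{all}
Let $p$ be a prime. A finite set $S\sub\N_0$ is equal to $B^*$, for some valuation of residue characteristic $p$, if and only if it is $p$-closed and contains a positive integer.
\end{corollary}

\begin{proof}
Necessity follows from Corollary \ref{closed} and $d\in B^*$. If $\max S>1$, apply Theorem \ref{realize} with $n=1$ and $T=S$, taking for $d$ the largest power of $p$ dividing all the elements of $S$. If $S=\{0,1\}$, take $n=2$, $d=1$ and $T=\{3\}$.
\end{proof}

Our first example is modelled on the classical construction of a discretely valued field with inseparable defect.

\begin{example}\label{dense}
Let $d>1$ be a power of $p$ and let $n\ge1$. Take $\qh$ as in the proof of Theorem \ref{realize}, and let $K\sub\F_p((\pi))$ be the henselization of $K_0=\F_p(\pi,c_1^d,\dots,c_n^d)$. The element $c_1$ is purely inseparable of degree $d$ over $K_0$, hence over $K$ too.

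The minimal polynomial over $K$ of a root of $\qh$ divides $\qh^{\,d}$, so it is $\qh^{\,j}$ for some $j\le d$. If $p^a$ is the largest power of $p$ dividing $j$, then the coefficient of $x^{nj-p^a}$ in $\qh^{\,j}$ is $(j/p^a)\,c_1^{p^a}$. This forces $j=d$. By Lemma \ref{source}, every triple $(p,d,n)$ occurs in Theorem \ref{hensel}, with $r=n-1$.

Now, take $d=p\le n$. Then $\lfloor dr/n\rfloor=p-1$, so that $p-1\in B$ for every family. By Proposition \ref{down},
\[
\bct=\{p\},\qquad B=[0,p]\quad\mbox{ for every family}.
\]
Thus, no choice of $\qq$ allows us to remove a single term from $F$.
\end{example}

\begin{example}\label{special}
Let $\tau\in\F_2[[\pi]]$ be a unit which is transcendental over $\F_2(\pi)$, and let $K=\F_2(\pi,\tau^6)$. The polynomial $\qh=x^2+\tau x+\tau^2$ is irreducible over $\Kh$, and it divides $F=x^6+\tau^6$, which is irreducible over $K$. By Lemma \ref{source} and Proposition \ref{limit}, there is a family of polynomials $Q=x^2+ax+a^2$, with $a\in K$ tending to $\tau$. Since $(x+a)Q=x^3+a^3$, we get
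\[
F=Q^3+axQ^2+(a^6+\tau^6).
\]
Hence, $B=\{0,2,3\}$, $\bct=\{2,3\}$ and $d=2$, whereas $B^*=\Delta_2(6)=[0,3]$.

This shows that $B$ depends on the family, and that Corollary \ref{closed} cannot be stated for $B$ in place of $B^*$. It also shows that $d$ need not divide the elements of $\bct$ when $n>1$.
\end{example}

\subsection{Fields over which the shape is unconditional}

\begin{theorem}\label{fields}
Let $(K,v)$ have rank one. Then, {\rm(\ref{shape})} holds for every $\nu$ and every family admitting a limit key polynomial if and only if $K$ is algebraically closed in $\Kh$, or $K$ is separably closed, or $p=2$ and $K$ is real closed.
\end{theorem}

\begin{proof}
By Theorem \ref{VB}, only VU families matter. If $K$ is algebraically closed in $\Kh$, then there are none, because the coefficients of $\qh$ are algebraic over $K$ and not all in $K$. If $K$ is separably closed, then it is Henselian and $\Kh$ is algebraically closed. Thus, $n=1$ and Theorem \ref{hensel} applies. If $K$ is real closed, then $n=1$ and $D=2$, so that (\ref{shape}) holds for $p=2$, by Theorem \ref{main}.

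Conversely, suppose that (\ref{shape}) always holds. The henselization $K^h$ is the separable closure of $K$ in $\Kh$. Assume first that $K^h\ne K$. Every finite subextension of $K^h/K$, of degree $N>1$, has a generator $\theta$ with nonzero trace. Apply Lemma \ref{source} to $\qh=x-\theta$. By Theorem \ref{main}, $B$ contains $\supp(F)$, and hence both $N$ and $N-1$. This forces $p=N=2$. Thus, $[K^h:K]=2$, and $v$ has two distinct conjugate extensions to $K^h$, both Henselian of rank one. By the theorem of F. K. Schmidt, $K^h$ is separably closed, and by the theorem of Artin and Schreier, $K$ is real closed (see \cite[Chapter 4]{EP}).

Assume now that $K$ is Henselian, that it is not separably closed, and that some $\tau\in\Kh\setminus K$ is algebraic over $K$. Then, $\tau$ is purely inseparable over $K$. Take a monic, separable, irreducible $A\in\kx$ of degree $n>1$. It remains irreducible over $\Kh$, because $K$ is separably closed in $\Kh$. Hence, $\qh=A(x-\tau)$ is irreducible over $\Kh$ as well. It is not in $\kx$, since otherwise its roots, and therefore $\tau$, would be separable over $K$. By Lemma \ref{source} and Theorem \ref{hensel}, some family violates (\ref{shape}). This is a contradiction.
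\end{proof}

Let us point out two questions that we leave open. For $n>1$, Proposition \ref{reduce} computes $B$ for any given family, but we do not list the proper subsets of $B^*$ which arise from special families, as in Example \ref{special}. Also, when $\chr\ka=0$ and $n>1$, we know that $B=[0,D]$ and $\bct=\supp_{\qh}(f)$, but we do not know whether the latter set is always equal to $[1,D]$.

\end{document}
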